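# A recursive online algorithm with minimal memory for non-stationary convex optimization

Claude

*Autonomous unpublished manuscript*

We propose a recursive algorithm for online convex optimization in a changing environment and determine how much memory such an algorithm needs. Known methods with optimal dynamic regret over $T$ rounds in dimension $d$ keep of order $\log T$ iterates with different step sizes. We obtain optimal dynamic regret and strongly adaptive regret with $(1+\delta)d\log_2T$ bits deterministically, and with $(\frac12+\delta)d\log_2T$ bits using randomization. Here $\delta>0$ is arbitrary and an additive term $O(d+\log T\log\log T)$ has been omitted. The constants $1$ and $\frac12$ cannot be lowered, even against a fixed comparator. With a constant factor more memory, the algorithm also runs in the amortized time of gradient descent.

## 1. Introduction

In online convex optimization a learner chooses a point $x_t$ in a convex set $\mathcal K\subset\mathbb R^d$, after which a convex loss $f_t$ is revealed. In a changing environment the learner is compared with a moving point. For an interval $I=\{s,\dots,e\}$ and a sequence $u=(u_t)$ in $\mathcal K$, the regret and the path length are

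$$R_I(u)=\sum_{t\in I}\{f_t(x_t)-f_t(u_t)\},\qquad P_I(u)=\sum_{t=s}^{e-1}\|u_{t+1}-u_t\|.\tag{1}$$

The case $I=\{1,\dots,T\}$ is the dynamic regret of Zinkevich [22]. Its minimax order is $\sqrt{T(1+P_I)}$ (Zhang *et al.* [20]). For constant $u$ and arbitrary $I$ one obtains the adaptive regret of Hazan and Seshadhri [6] and Daniely *et al.* [4], for which Jun *et al.* [8] gave the bound $O(\sqrt{|I|\log T})$. The bound $O(\sqrt{|I|(P_I+\log T)})$ for all $I$ and $u$ is due to Zhang *et al.* [19].

These methods run at least of order $\log T$ learners in parallel, since the right step size is unknown. With $\log T$ bits per coordinate they occupy at least of order $d\log^2T$ bits. Lu and Hazan [10] regard the computational overhead of the parallel learners as the main open problem of the area. They reduce their number to $O(\gamma^{-1}\log\log T)$, at the price of a factor $|I|^{\gamma/2}$ in the regret, and ask whether one can go further. Jacobsen and Cutkosky [7] obtain amortized time $O(d)$ with a polylogarithmic loss in dynamic regret, and Zhao *et al.* [21] need only one projection per round. Both retain all the iterates. Bounded memory has also been studied for scalar prediction (Meron and Feder [11]) and for expert advice (Peng and Rubinstein [12]).

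We show that, to leading order, non-stationarity needs no additional memory. The algorithm represents the gradient sums by one counter with vector digits $z_0,\dots,z_J$, of geometrically increasing sizes $r_0,\dots,r_J$. Its decision is read from the recursion

$$Y_j=(1-c_j)Y_{j+1}-c_j\frac{z_0+\dots+z_j}{r_j},\qquad Y_{J+1}=0.\tag{2}$$

Level $j$ thus contributes a restarted gradient descent with step size $1/r_j$, and the weights $c_j$ are learned. Carries are rounded coarsely, so every digit above the lowest occupies $O(d)$ bits. We call this the rounded cascade descent (RCD) algorithm.

Coarse rounding costs each level a fixed fraction of what it could gain, and this cost must not compound over the levels. We arrange that each level preserves almost the whole gain of the slower levels and secures a fixed fraction of the gain of the comparator. Multiplying $Y_0$ by a constant then restores the missing fraction. For the deterministic lower bound, we show that the cost of specifying a decision and the cost of resolving a gradient add up.

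Several ingredients are known. Chains of two-way combinations appear in Kapralov and Panigrahy [9], Daniely and Mansour [5] and Zhang *et al.* [18]. Our weight update is a clipped form of the product rule of Cesa-Bianchi *et al.* [1]. Retaining rounding errors is the error feedback used by Seide *et al.* [15]. The constraint is removed by the reduction of Cutkosky and Orabona [3] and Cutkosky [2]. An enlarged range of decisions is also used by Wang *et al.* [16] to relate interval regret to dynamic regret.

Section 2 contains the algorithm and all results, and Section 3 comments on their use. The regret and memory bounds are proved in Section 4 and the lower bounds in Section 5. The weight recursion and the fast implementation are treated in the Appendix.

## 2. The RCD algorithm

Let $\|\cdot\|$ be the Euclidean norm and $\mathbb B$ the closed unit ball.

**Assumption 2.1.**

(i) *$\mathcal K\subset\mathbb B$ is non-empty, closed and convex.*

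(ii) *Each $f_t$ is convex on $\mathcal K$, and the learner receives a subgradient $h_t$ at $x_t$ with $\|h_t\|\le1$. The loss may depend on the past and on $x_t$.*

**Definition 2.1.** A deterministic learner *uses $M$ bits* if it has states $\sigma_t\in\{0,1\}^M$, with $\sigma_1$ fixed, such that

$$x_t=\mathsf X_t(\sigma_t),\qquad \sigma_{t+1}=\mathsf F_t(\sigma_t,f_t).$$

For a randomized learner the maps may also depend measurably on a random element $\omega$, which is not counted.

The definition measures what is carried from one round to the next. It allows unlimited computation and access to the whole function $f_t$, which strengthens the lower bounds. Our algorithm uses only $h_t$.

Fix $\delta\in(0,1]$ and an accuracy $\varepsilon\in(0,\frac14]$. Put

$$L=\log_2(1/\varepsilon),\quad \alpha=2^{-10},\quad \beta=2^{\lceil13/\delta\rceil},\quad r_j=\beta^j/\alpha,\quad \ell_j=\alpha r_j^2 .$$

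Let $J\ge0$ be the least index with $r_J\ge1/\varepsilon$, and set $\bar c=1-\alpha$ and $\underline c=r_J^{-2}$. For a positive integer $m$, specified below, define the nested lattices

$$\Gamma_{-1}=\frac1{m\sqrt d}\,\mathbb Z^d,\qquad \Gamma_j=\frac{\alpha r_j}{\sqrt d}\,\mathbb Z^d\quad(j\ge0).$$

For $a>0$, let $\operatorname{fl}(a)$ be the largest number $n2^k\le a$ with integers $k$ and $2^{20}\le n<2^{21}$. Then $(1-\alpha^2)a\le\operatorname{fl}(a)\le a$.

The state consists of digits $z_j\in\Gamma_{j-1}$ and weights $c_j\in[\underline c,\bar c]$ for $0\le j\le J$, together with $t$ modulo $\ell_J$. Initially $z_j=0$ and $c_j=\bar c$. The state determines the vectors (2) and the quantities

$$\kappa_j=(1-c_j)\kappa_{j+1}+\frac{c_j}{r_j},\qquad U_j=(1-c_j)U_{j+1}-\kappa_jz_j,\tag{3}$$

where $\kappa_{J+1}=0$ and $U_{J+1}=0$. Round $t$ has three steps.

1. Put $y_t=16Y_0$ and play the Euclidean projection $x_t$ of $y_t$ onto $\mathcal K$.

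2. Let $n_t$ be the unit vector in the direction $y_t-x_t$, with $n_t=0$ if $y_t=x_t$. Put $g_t=h_t-\min\{0,\langle h_t,n_t\rangle\}n_t$. Round $g_t$ to $\hat g_t\in\Gamma_{-1}$ and add $\hat g_t$ to $z_0$.

3. Visit the levels $j=0,1,\dots,J$ in turn. If $\|z_j\|<r_j$ and $\ell_j\nmid t$, end the round. Otherwise level $j$ *closes*, as follows. Let $b$ be a nearest point of $\Gamma_j$ to $z_j$, and let $\hat k$ be within $\alpha$ of
$$\tilde k=\frac{\|b\|^2}{2r_j^2}+\frac{\langle b,U_{j+1}\rangle}{r_j}.\tag{4}$$
Replace $c_j$ by the point of $[\underline c,\bar c]$ nearest to
$$\operatorname{fl}\big(c_j\{1+\alpha(\hat k-12\alpha)\}\big).\tag{5}$$
Finally, subtract $b$ from $z_j$ and, if $j<J$, add it to $z_{j+1}$.

We take $\hat k=\tilde k$, except in the fast implementation. There are two versions of step 2.

- In the *deterministic* version, $m=\lceil1/\varepsilon\rceil$ and $\hat g_t$ is a nearest lattice point. Thus $\|\hat g_t-g_t\|\le\varepsilon/2$.
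- In the *randomized* version, $m=1$ and each coordinate is rounded without bias to one of its two neighbours, using fresh coins after $f_t$ has been chosen. Thus $\|\hat g_t-g_t\|\le1$.

Throughout, $C$ denotes absolute constants and $C_\delta$ constants depending only on $\delta$. Let $\Lambda_I=0$ if $1\in I$, and $\Lambda_I=L$ otherwise. Define

$$B_I(u)=\varepsilon|I|+\sqrt{|I|\{1+P_I(u)+\Lambda_I\}}.\tag{6}$$

**Theorem 2.1.** *Suppose Assumption 2.1 holds. The deterministic RCD algorithm uses at most*

$$(2+\delta)dL+C_\delta(d+L\log L)$$

*bits, and $R_I(u)\le C_\delta B_I(u)$ for every interval $I$ and every sequence $u$ in $\mathcal K$.*

**Theorem 2.2.** *Suppose Assumption 2.1 holds. The randomized RCD algorithm uses at most*

$$(1+\delta)dL+C_\delta(d+L\log L)$$

*bits. There are martingale differences $D_t$ with $|D_t|\le33$ such that, simultaneously for all $I$ and $u$,*

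$$R_I(u)\le C_\delta B_I(u)+\sum_{t\in I}D_t.\tag{7}$$

Both theorems are proved in Section 4.3. The last term of (7) has mean zero. By Azuma's inequality and a union bound, it is at most $C\sqrt{|I|\log T}$ for all $I\subset\{1,\dots,T\}$, with probability at least $1-1/T$.

The next theorem, proved in Section 5, shows that both leading terms are necessary for a fixed comparator.

**Theorem 2.3.** *Let $\mathcal K=\mathbb B$, $T\ge2$ and $I=\{1,\dots,T\}$.*

(i) *For every deterministic learner using $M$ bits there are linear losses with gradients in $\mathbb B$ and a constant comparator $u$ such that*
$$R_I(u)\ge\tfrac1{40}\,T\,2^{-M/(2d)}.$$

(ii) *For every randomized learner using $M$ bits there are non-random convex $1$-Lipschitz losses and a constant comparator $u$ such that*
$$\mathbb E R_I(u)\ge\tfrac14\,T\,2^{-M/d}.$$

Regret $O(\varepsilon T)$ therefore needs $2dL-O(d)$ bits without randomization and $dL-O(d)$ bits with it.

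The main case is $\varepsilon=T^{-1/2}$, where $\varepsilon|I|\le\sqrt{|I|}$. Call a learner on $\mathbb B$ *$A$-adaptive* if, for all admissible losses, all $u$ and all $I\subset\{1,\dots,T\}$,

$$R_I(u)\le\begin{cases}A\sqrt{|I|\{1+P_I(u)\}},&1\in I,\\ A\sqrt{|I|\{P_I(u)+\log T\}},&1\notin I.\end{cases}$$

For randomized learners this is required in expectation, for fixed $I$ and $u$. Let $M_{\rm det}$ and $M_{\rm ran}$ be the least memory of a deterministic and of a randomized $A$-adaptive learner. Substituting $L=\frac12\log_2T$ in the three theorems gives the following.

**Corollary 2.1.** *For every $\delta\in(0,1]$ and every sufficiently large fixed $A$, as $T\to\infty$ with $d/\log\log T\to\infty$,*

$$1-o(1)\le\frac{M_{\rm det}}{d\log_2T}\le1+\delta,\qquad \frac12-o(1)\le\frac{M_{\rm ran}}{d\log_2T}\le\frac12+\delta.$$

Direct evaluation of (2) takes $O(dL)$ operations per round. Storing one more vector removes the factor $L$, as shown in Section A.2.

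**Theorem 2.4.** *The regret bound of Theorem 2.1 can be attained with $C_\delta(d+L)$ words of $C_\delta\log(d/\varepsilon)$ bits, including working space. After initialization, the first $T$ rounds take $C_\delta dT$ word operations. In addition, each round uses one projection, one subgradient and $O(d)$ arithmetic operations on their outputs to form $\hat g_t$.*

## 3. Practical implications

For a domain of radius $D$ and subgradients bounded by $G$, rescaling multiplies the regret bounds by $GD$ and replaces $P_I$ by $P_I/D$. The memory is unchanged.

The horizon need not be known. Restart at each time $2^k$ with $\varepsilon=\min\{\frac14,2^{-k/2}\}$. An interval $I$ is then cut into pieces $I_k$, all but two of which are complete epochs. Hence $\sum_k|I_k|^{1/2}\le C|I|^{1/2}$, and the path-length terms are summed by the Cauchy–Schwarz inequality. If $1\in I$, every piece begins at a restart and no logarithm appears.

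Corollary 2.1 also describes the value of stochastic rounding: it halves the number of bits required per coordinate, and no deterministic encoding achieves the same saving.

The constants are large and have not been optimized. The time bound is amortized, and a single round may take $O(dL)$ operations. The results concern Lipschitz convex losses in Euclidean space. We make no claim about the faster rates available for strongly convex or exp-concave losses.

## 4. Proofs

### 4.1. Some preliminary results

We first record the reduction from [2, 3].

**Lemma 4.1.** *We have $\|g_t\|\le1$ and $f_t(x_t)-f_t(u)\le\langle g_t,y_t-u\rangle$ for every $u\in\mathcal K$.*

**Proof.** The left-hand side is at most $\langle h_t,x_t-u\rangle$. If $\langle h_t,n_t\rangle\ge0$, then $g_t=h_t$ and $\langle h_t,y_t-x_t\rangle\ge0$, which suffices. Otherwise $g_t$ is the component of $h_t$ orthogonal to $n_t$. The projection satisfies $\langle n_t,x_t-u\rangle\ge0$, so

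$$\langle g_t,y_t-u\rangle=\langle g_t,x_t-u\rangle\ge\langle h_t,x_t-u\rangle.\qquad\square$$

In both versions, therefore, $\|\hat g_t\|\le2$. Until Section 4.3 we use no other property of the sequence $\hat g_t\in\Gamma_{-1}$.

Put $\rho_j=z_0+\dots+z_j$, $\rho_{-1}=0$ and $X_j=-\rho_j/r_j$. Then (2) reads $Y_j=(1-c_j)Y_{j+1}+c_jX_j$. Downward induction in (2) and (3) gives

$$Y_j=U_j-\kappa_j\rho_{j-1}=(1-c_j)U_{j+1}-\kappa_j\rho_j,\qquad 0\le\kappa_j\le1/r_j.\tag{8}$$

The closings of level $j$ divide the rounds into *$j$-periods*, each ending with the round in which the level closes.

**Lemma 4.2.** *Fix $j$ and write $r=r_j$.*

(i) *Between rounds, $\|z_j\|<r$, $\|\rho_j\|\le2r$, $\|Y_j\|\le2$ and $\|U_j\|\le2$. Every carry $b$ from level $j$ satisfies $\|b\|\le(1+3\alpha)r$.*

(ii) *A $j$-period has at most $\ell_j$ rounds. During it, $c_j$, $\kappa_j$, $\kappa_{j+1}$ and $U_{j+1}$ are constant. Each round adds $\hat g_t$ to $\rho_j$, and the last round also subtracts $b$.*

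(iii) *At the beginning of each $j$-period, $\|\rho_j\|\le\alpha r$. The sum $\Delta$ of the $\hat g_t$ over a complete period satisfies $\|\Delta-b\|\le2\alpha r$ and $\|\Delta\|\le2r$.*

**Proof.** Closing leaves $\|z_j\|\le\alpha r/2$. A visited level which does not close has $\|z_j\|<r$, and an unvisited level is unchanged. This proves the bounds on $z_j$ and $\rho_j$.

The vector $Y_j$ is a convex combination of $0,X_j,\dots,X_J$, so its norm is at most $2$. By (8), $U_j$ is the same combination with $z_0,\dots,z_{j-1}$ set to zero, so the same bound holds.

Every input to level $j$ has norm at most $2\alpha r$. For $j=0$ this is $\|\hat g_t\|\le2$. If it holds at level $j$, then $\|b\|\le r+2\alpha r+\alpha r/2\le2r\le2\alpha r_{j+1}$. Induction completes (i).

Since $\ell_i\mid\ell_j$ for $i<j$, level $j$ is reached and closes whenever $\ell_j\mid t$. Higher levels change only after level $j$ closes, and carries from lower levels leave $\rho_j$ unchanged. This gives (ii).

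When level $j$ closes, all lower levels have just closed. Hence $\|\rho_j\|\le\sum_{i\le j}\alpha r_i/2\le\alpha r$. By (ii), $\Delta-b$ is the difference of two such values, and (iii) follows. $\square$

For a vector process $Z$, evaluated at the beginning of each round, define its *gain* by

$$G_I(Z)=-\sum_{t\in I}\langle\hat g_t,Z_t\rangle.$$

Consider an interval $S$ inside one $j$-period. Let $\Delta=\sum_{t\in S}\hat g_t$ and $v=\sum_{t\in S}\|\hat g_t\|^2$, so that $v\le4\alpha r_j^2$. Let $\rho'$ be the initial value of $\rho_j$ on $S$. If $Z=W-\kappa\rho_j$ on $S$, with $W$ and $\kappa$ constant, expanding squares gives

$$G_S(Z)=-\langle\Delta,W\rangle+\frac\kappa2\big(\|\rho'+\Delta\|^2-\|\rho'\|^2-v\big).\tag{9}$$

Here $\|\rho'\|\le2r_j$ and $\|\rho'+\Delta\|\le2r_j+2\le3r_j$. Together with (8), this yields

$$\|\Delta\|\le5r_j,\qquad |G_S(Y_j)|\le15r_j,\qquad |G_S(Y_{j+1})|\le15r_j.\tag{10}$$

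### 4.2. The comparison of neighbouring levels

The next lemma shows that the weight update slightly underestimates the advantage of $X_j$ over the slower levels.

**Lemma 4.3.** *Let $S$ be a complete $j$-period with carry $b$ and weight $c$. Write $r=r_j$ and $H=G_S(X_j)-G_S(Y_{j+1})$. Then*

$$\Big|G_S(X_j)-\frac{\|b\|^2}{2r}\Big|\le5\alpha r.\tag{11}$$

*The number (5) equals $c(1+\alpha k)$ for some $k$ with*

$$|k|\le7,\qquad rk\le H\le rk+26\alpha r.\tag{12}$$

**Proof.** Let $\rho'$ and $\rho''$ be the values of $\rho_j$ before the period and after its closing. Both have norm at most $\alpha r$, and $\rho'+\Delta=b+\rho''$. Apply (9) with $W=0$ and $\kappa=1/r$. The left-hand side of (11) is at most

$$\frac{4\alpha r^2+\alpha^2r^2+4\alpha r^2}{2r}\le5\alpha r.$$

Now apply (9) with $W=U_{j+1}$ and $\kappa=\kappa_{j+1}\le\alpha/r$. Since $\|b+\rho''\|\le2r$,

$$|G_S(Y_{j+1})+\langle b,U_{j+1}\rangle|\le2\|\Delta-b\|+2\alpha r\le6\alpha r.$$

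Thus $|H/r-\tilde k|\le11\alpha$. Also $|\tilde k|\le6$ by Lemma 4.2.

The argument of $\operatorname{fl}$ in (5) lies in $(0,2c)$, so rounding lowers it by at most $2c\alpha^2$. Hence

$$k\in[\hat k-14\alpha,\hat k-12\alpha]\subset[\tilde k-15\alpha,\tilde k-11\alpha],$$

which proves (12). $\square$

An interval $I$ consists of some number $N_j$ of complete $j$-periods and at most two further pieces, each lying inside one period.

**Proposition 4.1.** *For every $I$ and $0\le j\le J$,*

$$G_I(Y_j)\ge G_I(Y_{j+1})-Cr_j-7\underline c\,r_j|I|,\tag{13}$$

$$G_I(Y_j)\ge\frac{r_jN_j}8-C_\delta\Big\{\frac{|I|}{r_j}+r_j(1+\Lambda_I)\Big\}.\tag{14}$$

**Proof.** By (10), the incomplete pieces contribute at most $60r_j$ to either inequality. Write $r=r_j$ and $N=N_j$. Let $c^{(n)}$, $H_n$ and $k_n$ refer to the $n$th complete period.

On that period the gain of $Y_j$ exceeds the gain of $Y_{j+1}$ by $c^{(n)}H_n$. By (12) and Lemma A.1,

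$$\sum_nc^{(n)}H_n\ge r\sum_nc^{(n)}k_n\ge-r/\alpha-7\underline c\,rN.$$

Since $N\le|I|$, this proves (13).

On the same period the gain of $X_j$ exceeds the gain of $Y_j$ by $(1-c^{(n)})H_n$. Write $1-c^{(n)}=\alpha+(\bar c-c^{(n)})$. Then (12) and Lemma A.1 give

$$\sum_n(1-c^{(n)})H_n\le(26+7+49)\alpha rN+\frac r\alpha\log\frac{\bar c}{c^{(1)}}.\tag{15}$$

The logarithm vanishes if $1\in I$. Otherwise it is at most $2\log r_J\le C_\delta L$.

At most $|I|/\ell_j+1$ of the periods end at a multiple of $\ell_j$. Every other period ends with $\|z_j\|\ge r$, so that $\|b\|\ge(1-\alpha/2)r$ and $\|b\|^2/(2r)\ge r/4$. By (11), the gain of $X_j$ on the complete periods is at least

$$\frac r4\Big(N-\frac{|I|}{\alpha r^2}-1\Big)-5\alpha rN.$$

Subtracting (15) and using $87\alpha<1/8$ proves (14). $\square$

**Proposition 4.2.** *For every interval $I$ and every sequence $u$ in $\mathbb B$,*

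$$\sum_{t\in I}\langle\hat g_t,y_t-u_t\rangle\le C_\delta B_I(u).\tag{16}$$

**Proof.** Fix $j$. On a piece of $I$ inside one $j$-period, all partial sums of the $\hat g_t$ have norm at most $5r_j$, by (10). Summation by parts bounds the gain of $u$ on the piece by $\|\Delta\|$ plus $5r_j$ times its path length there. With Lemma 4.2(iii) we obtain

$$G_I(u)\le2r_jN_j+10r_j+5r_jP_I(u).\tag{17}$$

Sum (13) over the levels $i<j$. Since $\sum_{i<j}r_i\le r_j$ and $\underline c\le r_j^{-2}$,

$$G_I(Y_0)\ge G_I(Y_j)-Cr_j-7|I|/r_j.\tag{18}$$

The left-hand side of (16) equals $G_I(u)-16G_I(Y_0)$. When (14), (17) and (18) are substituted, the terms containing $N_j$ cancel. With $Q=1+P_I(u)+\Lambda_I$, we find for every $j$ that

$$\sum_{t\in I}\langle\hat g_t,y_t-u_t\rangle\le C_\delta\big(|I|/r_j+r_jQ\big).\tag{19}$$

Put $r_*=\sqrt{|I|/Q}$. If $r_0\le r_*\le r_J$, choose $r_j$ within a factor $\beta$ of $r_*$. If $r_*>r_J$, choose $j=J$ and use $1/r_J\le\varepsilon$. If $r_*<r_0$, use instead $\|y_t\|\le32$, which bounds the sum by $66|I|\le66r_0\sqrt{|I|Q}$. Each case gives (16). $\square$

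### 4.3. Proofs of Theorems 2.1 and 2.2

We first count the states. For $a\ge1$, the unit cubes centred at the points of $\mathbb Z^d$ of norm at most $a\sqrt d$ lie in a ball of radius $(a+\frac12)\sqrt d$. Since $\operatorname{vol}(\mathbb B)\le(2\pi e/d)^{d/2}$, there are at most $(8a)^d$ such points.

By Lemma 4.2(i), this applies to $z_0$ with $a=m/\alpha$, and to every other digit with $a=\beta/\alpha$. The binary logarithm of the number of digit configurations is thus at most

$$d\{\log_2m+J\log_2\beta+13(J+1)\}.$$

The minimality of $J$ gives $J\le1+L/\log_2\beta$, and $13/\log_2\beta\le\delta$. The last display is therefore at most $d\{\log_2m+(1+\delta)L+C_\delta\}$.

Each weight lies in $[\underline c,\bar c]$ and has a mantissa of 21 bits, so it takes at most $C_\delta L$ values. The clock needs $\log_2\ell_J\le C_\delta L$ bits. Altogether the algorithm uses at most

$$d\log_2m+(1+\delta)dL+C_\delta(d+L\log L)\tag{20}$$

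bits.

**Proof of Theorem 2.1.** Here $\log_2m\le L+1$, so (20) gives the memory bound. By Lemma 4.1,

$$R_I(u)\le\sum_{t\in I}\langle\hat g_t,y_t-u_t\rangle+33\sum_{t\in I}\|g_t-\hat g_t\|.$$

The second term is at most $17\varepsilon|I|$, and Proposition 4.2 bounds the first. $\square$

**Proof of Theorem 2.2.** The memory bound is (20) with $m=1$. The rounding errors $\xi_t=\hat g_t-g_t$ are martingale differences of norm at most one. By Lemma 4.1 and Proposition 4.2,

$$R_I(u)\le C_\delta B_I(u)+\sum_{t\in I}\langle\xi_t,u_t-y_t\rangle.$$

Following Rakhlin and Sridharan [14], we control the last sum by a regret inequality. Let $w_t$ be the decisions that the deterministic algorithm would make on $\mathbb B$ for the losses $-\langle\xi_t,\cdot\rangle$. This auxiliary learner appears only in the proof. Theorem 2.1 gives, for all $I$ and $u$,

$$\sum_{t\in I}\langle\xi_t,u_t\rangle\le\sum_{t\in I}\langle\xi_t,w_t\rangle+C_\delta B_I(u).$$

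Both $w_t$ and $y_t$ are determined before round $t$. Hence (7) holds with $D_t=\langle\xi_t,w_t-y_t\rangle$. $\square$

## 5. Lower bounds for the memory

Let $\mu$ be the uniform probability measure on the unit sphere. We use Urysohn's inequality (see Pisier [13], Chapter 1): every non-empty compact convex set $E\subset\mathbb R^d$ satisfies

$$\int\max_{g\in E}\langle g,w\rangle\,d\mu(w)\ge\Big(\frac{\operatorname{vol}E}{\operatorname{vol}\mathbb B}\Big)^{1/d}.\tag{21}$$

For part (i) we choose a point near which few states make their decisions. A learner which leaves its neighbourhood incurs regret directly. A learner which stays must send many different gradients to the same state.

**Proof of Theorem 2.3(i).** Put $a=2^{-M/(2d)}/6$. For a point $p$, let $\nu_t(p)$ be the number of states $\sigma$ with $\|\mathsf X_t(\sigma)-p\|<2a$. If $p$ is uniform on $\frac12\mathbb B$, then $\mathbb E\nu_t(p)\le2^M(4a)^d$.

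Call the pair of rounds $(2i-1,2i)$ *good* if

$$\nu_{2i}(p)\le\nu:=2^{M+1}(4a)^d.$$

By Markov's inequality, each pair is good with probability at least one half. Fix $p\in\frac12\mathbb B$ for which at least half of the $\lfloor T/2\rfloor$ pairs are good.

We consider only losses $\langle g_t,\cdot\rangle$ with $g_t\in\mathbb B$. For a state $\sigma$ reachable at the beginning of round $t$, define

$$\psi_t(\sigma,u)=\sup\sum_{s<t}\langle g_s,x_s-u\rangle,\qquad \Phi_t(\sigma)=\int\psi_t(\sigma,p-w/2)\,d\mu(w).$$

The supremum is over all gradient sequences leading to $\sigma$. It is finite and Lipschitz in $u$, and $\Phi_1(\sigma_1)=0$.

Let $x=\mathsf X_t(\sigma)$. Suppose that every gradient in a non-empty set $E\subset\mathbb B$ takes $\sigma$ to $\sigma'$. Any history leading to $\sigma$ can be extended by any of these gradients, so

$$\psi_{t+1}(\sigma',u)\ge\psi_t(\sigma,u)+\sup_{g\in E}\langle g,x-u\rangle.$$

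For $E=\{g\}$, integration gives

$$\Phi_{t+1}(\sigma')-\Phi_t(\sigma)\ge\langle g,x-p\rangle.\tag{22}$$

For general $E$, with closed convex hull $\bar E$, (21) gives

$$\Phi_{t+1}(\sigma')-\Phi_t(\sigma)\ge-\|x-p\|+\frac12\Big(\frac{\operatorname{vol}\bar E}{\operatorname{vol}\mathbb B}\Big)^{1/d}.\tag{23}$$

By (22), the zero gradient never decreases $\Phi$, and a suitable unit gradient increases it by at least $\|x-p\|$. We claim that, from any reachable state, $\Phi$ can be increased by $a$ during a good pair $(t,t+1)$. There are three cases.

1. If $\|x-p\|\ge a$, use the suitable unit gradient and then the zero gradient.

2. Suppose $\|x-p\|<a$, and some gradient leads to a decision at distance at least $2a$ from $p$. That gradient decreases $\Phi$ by at most $a$, and the next round can increase it by at least $2a$.

3. Otherwise $\|x-p\|<a$, and the gradients in $\mathbb B$ lead to at most $\nu$ different states. The closed convex hulls of the corresponding sets of gradients cover $\mathbb B$, so one of them has volume at least $\operatorname{vol}(\mathbb B)/\nu$. Move to its state and then use the zero gradient. By (23), the increase is at least
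$$-a+\tfrac12\nu^{-1/d}\ge-a+\frac{2^{-M/d}}{16a}=\frac54a.$$

Use zero gradients outside the good pairs. We arrive at a reachable state with

$$\Phi_{T+1}(\sigma)\ge\frac a2\Big\lfloor\frac T2\Big\rfloor\ge\frac1{36}\,T\,2^{-M/(2d)}.$$

Hence $\psi_{T+1}(\sigma,u)$ is at least this large for some $u=p-w/2\in\mathbb B$. A gradient sequence which nearly attains the supremum has the asserted regret. $\square$

Part (ii) is the usual covering argument for storing an approximate minimizer; compare Woodworth and Srebro [17].

**Proof of Theorem 2.3(ii).** Let $u$ be uniform on $\mathbb B$ and independent of $\omega$, and put $f_t(x)=\|x-u\|$ for all $t$. Given $t$ and $\omega$, there are at most $2^M$ possible decisions. With $a=2^{-(M+1)/d}$, it follows that

$$\mathbb P(\|x_t-u\|\le a)\le2^Ma^d=\tfrac12.$$

Thus $\mathbb E\|x_t-u\|\ge a/2\ge2^{-M/d}/4$. Sum over $t$ and fix a value of $u$ for which the expected regret is at least its average. $\square$

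## Appendix

### A.1. The recursion for the weights

**Lemma A.1.** *Let $c^{(1)}\in[\underline c,\bar c]$ and $|k_n|\le7$. Let $c^{(n+1)}$ be the point of $[\underline c,\bar c]$ nearest to $c^{(n)}(1+\alpha k_n)$. Then*

$$\sum_{n=1}^Nc^{(n)}k_n\ge-\frac1\alpha-7\underline cN,\qquad \sum_{n=1}^N(\bar c-c^{(n)})k_n\le\frac1\alpha\log\frac{\bar c}{c^{(1)}}+49\alpha N.$$

**Proof.** Since $c^{(n)}(1+\alpha k_n)\ge\underline c(1-7\alpha)$, clipping raises this number by at most $7\alpha\underline c$. Hence

$$c^{(n+1)}-c^{(n)}\le\alpha c^{(n)}k_n+7\alpha\underline c,$$

and summation gives the first inequality.

The function $\varphi(c)=c-\bar c\log c$ decreases on $(0,\bar c]$ and increases thereafter, so clipping does not increase it. Since $\log(1+x)\ge x-x^2$ for $|x|\le\frac12$,

$$\varphi(c^{(n+1)})-\varphi(c^{(n)})\le-\alpha(\bar c-c^{(n)})k_n+49\alpha^2.$$

Sum over $n$ and use $\varphi(c^{(1)})-\varphi(c^{(N+1)})\le\varphi(c^{(1)})-\varphi(\bar c)\le\log(\bar c/c^{(1)})$. $\square$

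### A.2. Running time

**Proof of Theorem 2.4.** *Storage.* Store $z_0$ as $d$ integers. For $j\ge1$, the lattice coordinates of $z_j$ have absolute sum at most $d\beta/\alpha$. Written in unary, with signs and separators, they occupy $C_\delta d$ bits and can be read or rewritten in $C_\delta d$ operations. All these digits fit into $C_\delta d$ words. We also store the weights, the clock, and approximations to the scalars $\kappa_j$ and to the single vector $U_0=Y_0$.

*One round.* On visiting level $j$, and before adding its input to $z_j$, replace the stored vector using

$$U_{j+1}=\frac{U_j+\kappa_jz_j}{1-c_j}.\tag{24}$$

This supplies the vector needed in (4). After the last visit, return to level $0$ by (3), using the new digits and weights. Unvisited levels are unchanged. Each visit costs $C_\delta d$ operations, and only a bounded number of vectors are unpacked at any time. After every $J+1$ rounds we also recompute $U_0$ from $U_{J+1}=0$, which costs $C_\delta d$ per round on average.

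*Number of visits.* A $j$-period ending with $\|z_j\|\ge r_j$ has $\|\Delta\|\ge r_j/2$, so it lasts at least $r_j/4$ rounds. All other periods end at multiples of $\ell_j\ge r_j$. Level $j$ therefore closes at most $5T/r_j$ times in the first $T$ rounds, and at most $5n/r_j+2$ times in any $n$ consecutive rounds. Level $j+1$ is visited only when level $j$ closes. Hence there are at most $2T$ visits in the first $T$ rounds, and at most $4(J+1)$ between recomputations.

*Precision.* Use fixed-point arithmetic with rounding unit $\tau$. The recursion for $\kappa_j$ does not expand errors, so their size is always $O((J+1)\tau)$. Each vector step adds an error of at most $C_\delta(d/\varepsilon)^C\tau$. A step (3) does not expand the previous error, and a step (24) multiplies it by at most $1/\alpha$. Between recomputations the total amplification is at most

$$\alpha^{-4(J+1)}\le r_J^4\le C_\delta\varepsilon^{-4}.$$

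Words of $C_\delta\log(d/\varepsilon)$ bits therefore keep every computed $U_j$ within $\alpha\varepsilon/4$ of the value defined by the current digits and weights.

It follows that $\hat k$ can be computed within $\alpha$ of (4), as allowed throughout Section 4. The computed $y_t$ is within $\varepsilon$ of $16Y_0$. Applying Lemma 4.1 to the computed point adds at most $\varepsilon|I|$ to the regret, which is absorbed by (6). $\square$
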